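\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Interacting Polymer Bose--Einstein Condensates in a Moving Laboratory\\ and a Frame--Independent Bound on the Polymer Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three dimensional interacting polymer Bose gas in a power--law trap that moves with respect to the polymer lattice, and calculate its condensation temperature in the semiclassical Hartree--Fock approximation. The polymer length $\lambda$ modifies both the inertia of the atoms and their scattering length. These effects dominate the shift known for an ideal gas at rest, and can reverse its sign. The modified inertia also makes the free fall of any assembly of atoms depend on the atomic masses. We show that on a circular orbit no velocity or orientation of the lattice can hide this dependence. The published result of the MICROSCOPE mission then gives $\lambda^{2}\lesssim 2\times10^{-40}\,$m$^{2}$ for atoms. This is twenty--four orders of magnitude below the earlier condensate bound, and about ten below the one implied by atom recoil measurements.
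\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity replace the continuum by a discrete structure, whose traces at low energy may be sought in precise experiments. Polymer quantum mechanics is a simple model of this kind, built with the methods of loop quantum gravity \cite{AFW,CVZ}. It has one free parameter, the polymer length $\lambda$.

Castellanos and Chac\'on--Acosta \cite{CC} applied this model to an ideal one dimensional Bose gas in a harmonic trap. They found a decrease of the condensation temperature and estimated $\lambda^{2}\lesssim10^{-16}\,$m$^{2}$, leaving open the three dimensional case, general traps and interactions. Later work treated the homogeneous one dimensional gas in Bogoliubov theory \cite{CCHS,BCMT}. Bouncing neutrons give $\lambda\ll0.6\,$\AA\ \cite{bouncer}, and an optomechanical test has been proposed for a macroscopic mode \cite{Khodadi}. Condensation temperatures have also been calculated for isotropic deformations of the dispersion relation \cite{CL,DF,TB} and for optical lattices at rest in the trap \cite{BB}. For the related generalized uncertainty principle (GUP), the recoil of cold rubidium atoms bounds the usual parameter $\beta_0$ at the level of $10^{39}$ \cite{GZ}. Matching the quartic terms of the kinetic energies gives $\lambda^{2}\sim8|\beta_0|\ell_P^{2}$, with $\ell_P$ the Planck length, so this corresponds to $\lambda^{2}$ of a few times $10^{-30}\,$m$^{2}$. It is the strongest earlier limit we know that refers to the motion of whole atoms.

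The polymer calculations above place the laboratory at rest on the lattice. However, the polymer dynamics is not Galilean invariant \cite{Chiou,Kajuri}, and over a year the root mean square speed of the Earth is at least $30\,$km/s in every inertial frame. Related effects are known in other settings. A velocity dependent inertia spoils the universality of free fall \cite{Haugan}. This has been used to constrain the GUP with macroscopic bodies \cite{Tkachuk,Ghosh}, planetary orbits \cite{GT} and atoms at laboratory speeds \cite{GWZ}. Searches for Lorentz violation routinely exploit the motion of the Earth, and have been made with MICROSCOPE \cite{PlB} and translated into GUP limits for subatomic particles \cite{Gomes}. For a polymer lattice there is an additional difficulty: its velocity and orientation are unknown, and the instantaneous signal vanishes for some of their values.

In this work we first obtain the condensation temperature of the interacting three dimensional gas in a moving power--law trap. We then derive the law of free fall for an interacting assembly of polymer atoms, together with a sharp lower bound on the orbital average of the signal, valid for every lattice velocity and orientation. This turns an existing measurement into a bound on $\lambda$.

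\section{Polymer Quantization}

The polymer Hilbert space has an orthonormal basis labelled by the points of space \cite{AFW}. The translations $\hat V_i(\lambda)$ along three orthogonal axes are unitary but have no generator. The kinetic energy of an atom of mass $m$ is therefore defined with a fixed length $\lambda$,
\begin{align}
\epsilon(\bm p)&=\frac{\hbar^{2}}{2m\lambda^{2}}\sum_{i=1}^{3}\left[2-\hat V_i(\lambda)-\hat V_i(-\lambda)\right]\nonumber\\
&=\frac{\hbar^{2}}{m\lambda^{2}}\sum_{i=1}^{3}\left[1-\cos\frac{\lambda p_i}{\hbar}\right].\label{eps}
\end{align}
The motion takes place on a cubic lattice of spacing $\lambda$, and the index $i$ always refers to its axes. The effective Hamiltonian of \cite{CC} is the one dimensional form of (\ref{eps}) with spacing twice the length used there. In our convention the estimate of that paper reads $\lambda^{2}\lesssim4\times10^{-16}\,$m$^{2}$.

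For many atoms we take
\begin{equation}\label{H}
H=\sum_j\epsilon_j(\bm p_j)+H_{\rm int}+\sum_jU_j(\bm x_j,t),
\end{equation}
where $H_{\rm int}$ depends only on relative positions. The model is specified by three assumptions.

(i) As in \cite{CC}, the polymer particles are the atoms. The length $\lambda$ is the same for all species.

(ii) Potentials, including the gravitational one, keep their usual form and are smooth on the scale $\lambda$. Umklapp processes are then negligible, lattice sums can be replaced by integrals, and (\ref{H}) can be used as an effective Hamiltonian with canonical $\bm p_j$.

(iii) The lattice is at rest in some inertial frame. Its velocity and orientation are arbitrary.

The velocity of an atom is $\dot x_i=(\hbar/m\lambda)\sin(\lambda p_i/\hbar)$. Notice that for $\lambda^{2}=4\times10^{-16}\,$m$^{2}$ a potassium atom could not move faster than $8\,$cm/s along an axis, so the motion of the laboratory cannot be ignored.

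Suppose that the trap moves with velocity $\bm v$. In its rest frame the evolution is generated by $H-\bm v\cdot\sum_j\bm p_j$. The one particle energy $\epsilon(\bm p)-\bm v\cdot\bm p$ has a local minimum at $p_{0i}=\hbar\theta_i/\lambda$, where
\begin{equation}\label{theta}
s_i\equiv\sin\theta_i=\frac{m\lambda v_i}{\hbar},\qquad c_i\equiv\cos\theta_i>0 .
\end{equation}
With $\bm p=\bm p_0+\bm q$ and $\kappa_i=\lambda q_i/\hbar$, the energy measured from this minimum is exactly
\begin{equation}\label{ev}
\epsilon_v(\bm q)=\frac{\hbar^{2}}{m\lambda^{2}}\sum_i\left[c_i(1-\cos\kappa_i)+s_i(\sin\kappa_i-\kappa_i)\right].
\end{equation}
The atom thus has the mass $m/c_i$ along the axis $i$. A gas carried by the trap occupies this well, whose depth is of order $\hbar^{2}/m\lambda^{2}$ when the $c_i$ are not small. We consider its equilibrium inside the well for
\begin{equation}
\tau\equiv\frac{m\lambda^{2}k_BT}{\hbar^{2}}\ll1 .
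\end{equation}
The precise choice of the edge of the well then matters only at an order exponentially small in $1/\tau$.

\section{Condensation Temperature}

We first need the coupling constant of the dilute gas. Let $W(r)$ be a smooth, short ranged pair potential of any sign, without a zero energy resonance. Two atoms with momenta $\bm p_0\pm\bm q$ have the kinetic energy
\begin{equation}\label{K}
K_\lambda=\epsilon_v(\bm q)+\epsilon_v(-\bm q)=\frac{2\hbar^{2}}{m\lambda^{2}}\sum_ic_i(1-\cos\kappa_i),
\end{equation}
as is familiar from the two body problem on a lattice \cite{Mattis}. Let $f_\lambda$ solve $(K_\lambda+W)f_\lambda=0$, with $f_\lambda\to1$ at infinity. The coupling constant is
\begin{equation}
\gamma_\lambda=\int Wf_\lambda\,d^{3}r\equiv\frac{4\pi\hbar^{2}a_\lambda}{m}.
\end{equation}
For $\lambda=0$ we drop the subscript on $f$, $\gamma$ and $a$. Then $K_0=q^{2}/m$, and $a$ is the ordinary scattering length.

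The function $\phi_\lambda=1-f_\lambda$ decays as $1/r$ and satisfies $K_\lambda\phi_\lambda=Wf_\lambda$. Inserting $1=f+\phi$ in $\gamma_\lambda$ and $1=f_\lambda+\phi_\lambda$ in $\gamma$, we find
\begin{align}
\gamma_\lambda-\gamma&=\int(\phi\,Wf_\lambda-\phi_\lambda Wf)\,d^{3}r\nonumber\\
&=\int\phi\,(K_\lambda-K_0)\,\phi_\lambda\,d^{3}r .\label{id}
\end{align}
To first order in $\lambda^{2}$, at fixed $\bm v$, we may replace $\phi_\lambda$ by $\phi$ and use
\begin{equation}
K_\lambda-K_0=-\sum_i\left[\frac{\theta_i^{2}q_i^{2}}{2m}+\frac{\lambda^{2}q_i^{4}}{12m\hbar^{2}}\right].
\end{equation}
Since $\phi$ is radial, the angular average replaces $q_i^{2}$ by $q^{2}/3$ and $\sum_iq_i^{4}$ by $3q^{4}/5$. Hence
\begin{equation}\label{al}
a_\lambda=a-\frac{\theta^{2}\ell_1}{6}-\frac{\lambda^{2}}{20\,\ell_2},\qquad \theta^{2}\equiv\left(\frac{m\lambda v}{\hbar}\right)^{2},
\end{equation}
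where the two positive lengths are defined by
\begin{equation}
\ell_1=\frac1{4\pi}\int|\nabla f|^{2}d^{3}r,\qquad\frac1{\ell_2}=\frac1{4\pi}\int(\nabla^{2}f)^{2}d^{3}r .
\end{equation}
At this order the polymer length weakens the repulsion for every such potential, whatever the orientation of the lattice.

Now let the trap be $U=\sum_{k=1}^{3}A_k|y_k|^{r_k}$, where the Cartesian axes $y_k$ need not be those of the lattice. With $\beta=1/k_BT$, scaling gives
\begin{equation}\label{vol}
\int e^{-j\beta U}d^{3}x=\mathcal V\left(\frac{k_BT}{j}\right)^{\sigma},\qquad\sigma=\sum_k\frac1{r_k},
\end{equation}
for a constant $\mathcal V$. We write $\nu=\sigma+3/2$, so that $\nu=3$ for a harmonic trap. Above the transition the semiclassical Hartree--Fock density is \cite{GPS}
\begin{equation}
n(\bm x)=\sum_{j=1}^{\infty}Z^{j}(\bm x)\int\frac{d^{3}q}{(2\pi\hbar)^{3}}\,e^{-j\beta\epsilon_v(\bm q)},
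\end{equation}
where $Z=\exp[\beta(\mu-U-2\gamma_\lambda n)]$ and $\mu$ is the chemical potential.

The momentum integral factorizes. In each factor the exponent is $-(j/\tau)(c_i\kappa^{2}/2-s_i\kappa^{3}/6-c_i\kappa^{4}/24+\dots)$, so Laplace's method applies with the variance $\tau/jc_i$. The quartic term contributes the relative correction $\tau/8jc_i$, and the square of the cubic term contributes $5\tau s_i^{2}/24jc_i^{3}$. The remainder is $O(\tau^{2}/j^{2})$, so we can sum over $j$ to obtain
\begin{equation}\label{n}
n(\bm x)=\frac{g_{3/2}(Z)+B\tau\,g_{5/2}(Z)+O(\tau^{2})}{\Lambda^{3}\sqrt C}.
\end{equation}
Here $g_\alpha(Z)=\sum_jZ^{j}/j^{\alpha}$, $\Lambda^{2}=2\pi\hbar^{2}/mk_BT$, and
\begin{equation}
C=c_1c_2c_3,\qquad B=\sum_i\left(\frac1{8c_i}+\frac{5s_i^{2}}{24c_i^{3}}\right).
\end{equation}
In one dimension and for $v=0$, the same step reproduces the particle number found in \cite{CC}.

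Condensation sets in when $Z=1$ at the center of the trap, that is, when $\mu=2\gamma_\lambda n(0)$. We expand (\ref{n}) to first order in $2\beta\gamma_\lambda[n(0)-n(\bm x)]$, use $2\beta\gamma_\lambda/\Lambda^{3}=4a_\lambda/\Lambda$, and integrate with (\ref{vol}). The number of particles is
\begin{equation}\label{N}
N=\frac{\mathcal V(k_BT)^{\sigma}}{\Lambda^{3}\sqrt C}\left[\zeta(\nu)+B\tau\zeta(\nu+1)+\frac{4Ga_\lambda}{\Lambda\sqrt C}\right],
\end{equation}
where
\begin{equation}
G=\sum_{j,l\ge1}\frac{j^{-\sigma}-(j+l)^{-\sigma}}{j^{1/2}\,l^{3/2}}
\end{equation}
converges for all $\sigma>0$. We have omitted terms of order $\tau^{2}$ and $\tau a/\Lambda$, and higher orders in $a/\Lambda$, where critical fluctuations first appear \cite{ZMK}.

Let $T_0$ be the condensation temperature of the ordinary ideal gas, and let $\tau_0$ and $\Lambda_0$ be evaluated at $T_0$. The first term of (\ref{N}) gives $T=T_0C^{1/2\nu}$. One iteration then yields
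\begin{equation}\label{Tc}
\frac{T_c}{T_0}=C^{\frac1{2\nu}}-\frac{\zeta(\nu+1)}{\nu\zeta(\nu)}B\tau_0\,C^{\frac1\nu}-D\frac{a_\lambda}{\Lambda_0}\,C^{\frac{3}{4\nu}-\frac12},
\end{equation}
with $D=4G/\nu\zeta(\nu)$. No expansion in the velocity has been made in (\ref{Tc}). For a harmonic trap and $\lambda=0$ it reduces to the known mean field result, with $D=3.426$ \cite{GPS}.

For small $\lambda$ we have $C=1-\theta^{2}/2$ and $B=3/8$. Using (\ref{al}), the polymer shift $\Delta T_c=T_c(\lambda)-T_c(0)$ becomes
\begin{align}
\frac{\Delta T_c}{T_0}={}&-\frac{\theta^{2}}{4\nu}-\frac{3\zeta(\nu+1)}{8\nu\zeta(\nu)}\,\tau_0\nonumber\\
&+\frac{D}{\Lambda_0}\left[\theta^{2}\left(\frac{\ell_1}{6}-\frac{\sigma a}{4\nu}\right)+\frac{\lambda^{2}}{20\,\ell_2}\right].\label{shift}
\end{align}

Only the term in $\tau_0$ has a counterpart in \cite{CC}, and it is normally the smallest one. The first term exceeds it by a factor of order $mv^{2}/k_BT_0$. For $^{39}$K at $200\,$nK and $v=30\,$km/s, this factor is $2\times10^{13}$.

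The interaction terms can change the sign of the shift. Consider a harmonic trap with $v=0$, and a potential that vanishes for $r>R$. Since $\int\nabla^{2}f\,d^{3}r=4\pi a$, the Cauchy--Schwarz inequality gives $1/\ell_2\ge3a^{2}/R^{3}$. With $\tau_0=2\pi\lambda^{2}/\Lambda_0^{2}$, Eq.~(\ref{shift}) is then positive whenever
\begin{equation}
a^{2}\Lambda_0>1.4\,R^{3}.
\end{equation}
As $\Lambda_0\gg R$ in an ultracold gas, the polymer length \emph{raises} the condensation temperature unless $|a|$ is tuned well below $R$.

In a moving harmonic trap the coefficient of $\theta^{2}$ is positive when $\ell_1-3a/4>0.146\,\Lambda_0$. Applying (\ref{id}) to a mere change of mass shows that $\ell_1=a-m\,\partial a/\partial m$, a sensitivity known to be large for alkali atoms \cite{ChinF}. For a single van der Waals channel, $a=\bar a[1-\tan(\Phi-\pi/8)]$, where $\bar a\propto m^{1/4}$ and $\Phi\propto m^{1/2}$ is about $\pi$ times the number of bound states \cite{GF}. Therefore
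\begin{equation}
\ell_1-\frac{3a}{4}=\frac{\Phi}{2\bar a}\left[\bar a^{2}+(a-\bar a)^{2}\right]\ge\frac{\Phi\bar a}{2}.
\end{equation}
For $^{87}$Rb, with $\bar a\simeq4\,$nm and some forty bound states, the right side is about $250\,$nm. At $200\,$nK we have $0.146\,\Lambda_0\simeq60\,$nm, so the shift is again positive.

From the first term of (\ref{shift}) alone, an absolute accuracy of $1\%$ in $T_c$ would probe $\lambda^{2}\sim4\times10^{-28}\,$m$^{2}$ for $^{39}$K at $30\,$km/s. We regard this only as a sensitivity. The modified inertia also affects thermometry and the calibration of the trap, and the precise measurement of \cite{Smith} is differential in $a$. A bound is better obtained by testing the inertia directly.

\section{Bound on the Polymer Length}

Consider any assembly of atoms described by (\ref{H}), be it a condensate, a thermal cloud or a solid. Let $M=\sum_jm_j$, and let $\bm X$ and $\bm P$ be the center of mass and the total momentum. The body is in a gravitational field $\bm g$, uniform over its size, and other external forces add up to $\bm F$. Since $H_{\rm int}$ commutes with $\bm P$ and with the positions, the Heisenberg equations are
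\begin{equation}
\dot{\bm P}=M\bm g+\bm F,\qquad M\dot X_i=\frac{\hbar}{\lambda}\sum_j\sin\frac{\lambda p_{ji}}{\hbar},
\end{equation}
for interactions of any strength. Thus
\begin{equation}\label{PX}
P_i=M\dot X_i+\frac{\lambda^{2}}{6\hbar^{2}}\sum_jp_{ji}^{3}+O(\lambda^{4}).
\end{equation}

The correction can be evaluated at $\lambda=0$, where the theory is Galilean invariant. There $\bm p_j=m_j\bm v+\bm q_j$, with $\bm v=\langle\dot{\bm X}\rangle$. In internal equilibrium the odd moments of $\bm q_j$ vanish by time reversal, and the even ones are constant. Taking the expectation value of (\ref{PX}) and differentiating, we obtain
\begin{equation}\label{fall}
g_i+\frac{F_i}{M}=\dot v_i\left[1+\frac{\lambda^{2}}{2\hbar^{2}}\left(\overline{m^{2}}\,v_i^{2}+Q_i\right)\right],
\end{equation}
where
\begin{equation}
\overline{m^{2}}=\frac1M\sum_jm_j^{3},\qquad Q_i=\frac1M\sum_jm_j\langle q_{ji}^{2}\rangle .
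\end{equation}
For a condensate $\overline{m^{2}}=m^{2}$, and we recover the mass $m/c_i$ that governs (\ref{Tc}). The correction depends on the atomic masses but not on the number of atoms, so the most accurate test of free fall can be used, whatever the size of its bodies.

MICROSCOPE \cite{MIC} held a titanium alloy and a platinum alloy on a common orbit and compared the forces required. Its final result for the E\"otv\"os parameter is
\begin{equation}\label{etaexp}
\eta({\rm Ti},{\rm Pt})=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\times10^{-15}.
\end{equation}
The mass fractions are $90/10$ for Pt/Rh and $90/6/4$ for Ti/Al/V. In terms of the atomic mass unit $m_u$, they give
\begin{equation}
\Delta\overline{m^{2}}=(35\,310-2\,210)\,m_u^{2}=3.31\times10^{4}\,m_u^{2}.
\end{equation}
At room temperature $\langle q_{ji}^{2}\rangle\simeq m_jk_BT$. The difference in $Q_i$ then has the same sign as the term we keep and is at most about $10^{-3}$ of it, so we drop it. Since $\dot{\bm v}=\bm g$ at leading order, (\ref{fall}) gives the difference of the forces per unit mass,
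\begin{equation}\label{Gam}
\Gamma_i=\frac{\lambda^{2}\Delta\overline{m^{2}}}{2\hbar^{2}}\,v_i^{2}\,g_i .
\end{equation}

Higher orders in $\lambda$ cannot cancel this difference. Without internal motion, the bracket in (\ref{fall}) is exactly
\begin{equation}
\sum_j\frac{m_j}{M}\left[1-\left(\frac{m_j\lambda v_i}{\hbar}\right)^{2}\right]^{-1/2}.
\end{equation}
This series has positive coefficients, and every atom of the platinum alloy is heavier than every atom of the titanium alloy.

Let us relate (\ref{Gam}) to the fitted value of $\eta$. We take a circular orbit of speed $w$, with radial, tangent and normal unit vectors $\bm u$, $\bm t$ and $\bm h$. Then
\begin{equation}
\bm g=-g\bm u,\qquad\bm v=\bm V+w\bm t,
\end{equation}
where $\bm V$ is the unknown velocity of the Earth with respect to the lattice. Over one revolution we neglect the change of $\bm V$, which is $35\,$m/s. We also neglect the eccentricity and precession of the orbit, the oblateness of the Earth and the solar field, each of which is a perturbation below one percent.

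The sensitive axis of the instrument is $\bm e=\bm u\cos\alpha+\bm t\sin\alpha$, where $\alpha$ advances at the frequency $f_{\rm EP}=11f_{\rm orb}/2$ or $37f_{\rm orb}/2$. The parameter $\eta$ is the coefficient of $\bm e\cdot\bm g$ in the signal $\bm e\cdot\bm\Gamma$, fitted over segments containing an even number of orbits \cite{MIC}. On such a segment the other fitted signals are orthogonal to $\bm e\cdot\bm g$. Denoting the time average by brackets, we have
\begin{align}
\eta&=\frac{\langle(\bm e\cdot\bm\Gamma)(\bm e\cdot\bm g)\rangle}{\langle(\bm e\cdot\bm g)^{2}\rangle}\nonumber\\
&=-\frac1g\left\langle(1+\cos2\alpha)\,\bm u\cdot\bm\Gamma+\sin2\alpha\;\bm t\cdot\bm\Gamma\right\rangle .
\end{align}
By (\ref{Gam}), $\bm u\cdot\bm\Gamma$ and $\bm t\cdot\bm\Gamma$ contain harmonics of $f_{\rm orb}$ only up to the fourth. The terms in $2\alpha$ oscillate at the 11th or 37th harmonic and average to zero. Consequently,
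\begin{equation}\label{eta}
\eta=\frac{\lambda^{2}\Delta\overline{m^{2}}}{2\hbar^{2}}\,S,\qquad S=\Bigl\langle\sum_iu_i^{2}v_i^{2}\Bigr\rangle .
\end{equation}

At a given instant the sum in $S$ can vanish, for instance when $\bm u$ lies along a lattice axis and $\bm v$ is perpendicular to it. We now show that its average cannot. In terms of the orbital phase $\varphi$, the components along the lattice axes are
\begin{equation}
u_i=\rho_i\cos(\varphi-\varphi_i),\qquad t_i=-\rho_i\sin(\varphi-\varphi_i),
\end{equation}
with constant $\varphi_i$ and $\rho_i^{2}=1-h_i^{2}$. Hence $\langle u_i^{2}\rangle=\rho_i^{2}/2$, $\langle u_i^{2}t_i\rangle=0$ and $\langle u_i^{2}t_i^{2}\rangle=\rho_i^{4}/8$, so that
\begin{equation}\label{Sexact}
S=\frac{w^{2}}8\sum_i\rho_i^{4}+\frac12\sum_i\rho_i^{2}V_i^{2}.
\end{equation}

For the first sum, $\sum_i\rho_i^{2}=2$ implies $\sum_i\rho_i^{4}\ge4/3$. For the second, notice that the numbers $h_iV_i$ are the diagonal entries of the matrix $(h_iV_k+V_ih_k)/2$. The squares of all its entries add up to $[V^{2}+(\bm h\cdot\bm V)^{2}]/2$. Therefore
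\begin{equation}
\sum_i\rho_i^{2}V_i^{2}=V^{2}-\sum_ih_i^{2}V_i^{2}\ge\frac{V^{2}-(\bm h\cdot\bm V)^{2}}{2}.
\end{equation}
Writing $V_\parallel$ for the length of the projection of $\bm V$ on the orbital plane, we arrive at
\begin{equation}\label{S}
S\ge\frac{w^{2}}6+\frac{V_\parallel^{2}}4 .
\end{equation}
This holds for every velocity and every orientation of the lattice. The value $w^{2}/6$ is attained when $\bm V=0$ and $\bm h$ lies along a body diagonal of the cubic cell, so it cannot be improved.

Each orbit obeys (\ref{S}), and so does any weighted mean of the segments. The dates of the measurements are thus not needed. Combining (\ref{eta}) and (\ref{S}),
\begin{equation}\label{general}
\lambda^{2}\le\frac{12\,\hbar^{2}\,|\eta|}{\Delta\overline{m^{2}}\;w^{2}} .
\end{equation}
The orbital frequency $f_{\rm orb}=0.16818\,$mHz \cite{MIC} corresponds to $w=7.50\,$km/s, and $\Delta\overline{m^{2}}/\hbar^{2}=8.2\times10^{18}\,$s$^{2}$m$^{-4}$. Adding the errors of (\ref{etaexp}) in quadrature gives $|\eta|\le7.0\times10^{-15}$ at two standard deviations. The right side of (\ref{general}) is then $1.8\times10^{-40}\,$m$^{2}$, and we conclude that
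\begin{equation}\label{bound}
\lambda^{2}\lesssim2\times10^{-40}\,{\rm m}^{2},\qquad\lambda\lesssim1.4\times10^{-20}\,{\rm m}.
\end{equation}
This is conservative, since we have used neither the predicted sign $\eta>0$ nor the second term of (\ref{S}). If the root mean square of $V_\parallel$ over the data were $200\,$km/s, a natural size for a lattice at rest in the cosmic microwave background, that term would give $\lambda^{2}\lesssim2\times10^{-43}\,$m$^{2}$.

For comparison, let us also use ultracold atoms alone and keep the lattice at rest in the laboratory, as in \cite{CC}. This updates the argument of \cite{GWZ}. The interferometer of \cite{Asenbaum} compared falling clouds of $^{85}$Rb and $^{87}$Rb for a time $2t_0=1.91\,$s. It found $|\eta|\le9.3\times10^{-12}$ at two standard deviations, and here $\Delta\overline{m^{2}}=343\,m_u^{2}$. The energy difference between its arms is
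\begin{equation}
\epsilon\Bigl(\bm p+\frac{\hbar\bm k}2\Bigr)-\epsilon\Bigl(\bm p-\frac{\hbar\bm k}2\Bigr)=\frac{2\hbar}{\lambda}\sum_iv_i\sin\frac{\lambda k_i}2 ,
\end{equation}
so the phase still measures the acceleration of the midpoint, with the usual triangular weight in time. Equation (\ref{eta}) applies with that weight. We have $\sum_iu_i^{2}v_i^{2}\ge(\bm u\cdot\bm v)^{2}/3$, and the weighted variance of the vertical velocity is $g^{2}t_0^{2}/6$. Thus $S\ge g^{2}t_0^{2}/18$ and $\lambda^{2}\lesssim5\times10^{-29}\,$m$^{2}$. This is far below the estimate of \cite{CC}, although somewhat weaker than the recoil limit. The gain in (\ref{bound}) comes from the orbital speed, the larger mass contrast and the higher accuracy.

\section{Discussion}

We have extended the condensation temperature of the polymer Bose gas to three dimensions, power--law traps, weak interactions and a moving laboratory. The result is (\ref{Tc}), valid in the semiclassical approximation and to first order in $a/\Lambda$. The shift is governed by the speed of the trap and by the structure of the pair potential, and for ordinary alkali gases its sign is opposite to that of the ideal gas.

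The inertia responsible for this shift is tested by free fall. Inequality (\ref{S}) removes the unknown velocity and orientation of the lattice and leads to (\ref{bound}), for which we used the published value of $\eta$ without reanalyzing the data. The bound improves the estimate of \cite{CC} by a factor $2\times10^{24}$ in $\lambda^{2}$, and the limit implied by \cite{GZ} by about $10^{10}$. To our knowledge it is the strongest bound on the polymer length of atoms from a nonrelativistic experiment. It implies $\theta^{2}\lesssim5\times10^{-11}$ for rubidium even at $370\,$km/s, which puts the shift (\ref{shift}) out of experimental reach away from scattering resonances. Near a narrow Feshbach resonance the sensitivity of $a$ to the mass grows by many orders of magnitude \cite{ChinF}. An annual modulation of the scattering length is therefore the most promising signal for condensates.

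The bound rests on the assumptions of Sec.~II. If $\lambda$ were inversely proportional to the atomic mass, as proposed for the GUP in \cite{Tkachuk}, the signal (\ref{Gam}) would vanish, although (\ref{Tc}) would still hold for each species. The bound also does not apply to versions of the theory in which boosts are deformed so that no frame is preferred \cite{relpol}. Limits for subatomic particles \cite{Gomes} or for collective modes of resonators \cite{Bawaj} can be numerically stronger, but they concern the deformation of other degrees of freedom, and converting them requires a further hypothesis about composite systems. Finally, (\ref{bound}) is still fifteen orders of magnitude above the Planck length. A fit of (\ref{Sexact}) to the dated MICROSCOPE segments would bring in the orbital speed of the Earth and should tighten it further.

\end{document}
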